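\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\title{Color-position symmetry by an exchange of two signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short bijective proof of the color-position symmetry of Borodin-Bufetov. Each asymmetric swap is expressed through the two maps, labeled by signs, that sort a pair of neighboring particles. After an exchange of two signs, the first sorting can be postponed to the very end, where it acts on colors instead of positions. The proof uses no Hecke algebra, reduced words, or case-by-case computation, and it covers all complex values of the parameters.
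\end{abstract}

\maketitle

\section{Introduction}

Color-position symmetry has its roots in the work of Ferrari-Kipnis \cite{FK} on second class particles. As a statement about random permutations, it was found by Angel-Holroyd-Romik \cite{AHR} for the totally asymmetric simple exclusion process. We begin by recalling the setting.

Let every site of $\Z$ carry one particle with an integer color, and fix $q\in[0,1]$. For $x\in[0,1]$, the \emph{asymmetric swap} $W_{(z,z+1),x}$ interchanges the particles at $z$ and $z+1$ with probability $x$ if their colors increase from left to right, and with probability $qx$ if they decrease. Swaps performed at Poisson times give the colored asymmetric simple exclusion process (ASEP), and swaps performed in a brick wall pattern give the colored stochastic six vertex model. In the \emph{packed} configuration the color of each particle equals its position. Any configuration reached from it is described by either of two mutually inverse permutations: $\pi_{p\to c}$ sends positions to colors, and $\pi_{c\to p}$ sends colors to positions.

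Amir-Angel-Valk\'o \cite{AAV} extended the result of \cite{AHR} to the ASEP, and Borodin-Wheeler \cite{BW} found a related identity for the vertex model. The general statement is due to Borodin-Bufetov \cite{BB}.

\smallskip

\noindent\textbf{Symmetry Theorem} (cf.~Theorem \ref{th:main} below).
\emph{Let $z_1,\dots,z_n\in\Z$ and $x_1,\dots,x_n\in[0,1]$. Starting from the packed configuration, perform the swaps $W_{(z_k,z_k+1),x_k}$ for $k=1,\dots,n$. In a second experiment, start from the packed configuration again and perform them for $k=n,\dots,1$. Then $\pi_{p\to c}$ in the first experiment has the same law as $\pi_{c\to p}$ in the second.}

\smallskip

The purpose of this note is to give a simpler proof.

\subsection*{Earlier proofs}
The argument of \cite[Lemma 3.1]{AAV}, for $x_k\equiv1$, checks the braid relations for the swaps and invokes Matsumoto's lemma. The proof in \cite{BB} consists of two inductions, the first of which splits into four cases. Bufetov \cite{Bu} and Galashin \cite{G} recognized the theorem as the anti-involution $T_w\mapsto T_{w^{-1}}$ of the Hecke algebra. This is the shortest derivation we know, and it remains the one in use, see e.g.\ \cite{BP}. It rests, however, on the theorem that the multiplication rules for the basis $\{T_w\}$ define an associative algebra. The standard proof of that theorem \cite[Sections 7.1--7.3]{H} shows that left and right multiplications commute, using six cases and the exchange condition for reduced words. Kuan \cite{K} derives the symmetry directly from this commutation, which he verifies by the same means.

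\subsection*{The exchange of two signs}
We replace these verifications by one observation. A swap is a linear combination of doing nothing, sorting two neighbors increasingly (sign $+$), and sorting them decreasingly (sign $-$). The first sorting acts on two consecutive colors, which no other particle can tell apart. Their final order is the sign used when they were last sorted against each other, and neither this sign nor the first one affects anything else. Exchanging the two signs therefore turns the first sorting into a sorting of colors performed at the very end. No parameters enter this argument, and the resulting identity holds for each sequence of signs separately.

Several ingredients are borrowed. Trading a first step on positions for a last step on colors is the plan behind \cite[Proposition 2.1]{BB}, \cite{K}, and \cite[Section 7.2]{H}. The description of the ASEP by random sortings, and the remark that a sorting erases the previous order of the two particles, are in \cite[Section 2.1]{AAV}. Merging consecutive colors is a standard device. In the Hecke algebra, the sum over signs corresponds to Deodhar's expansion of a product of Kazhdan-Lusztig generators \cite{D}, and related bijections for distinguished subwords appear in \cite[Section 8]{GLTW} and \cite[Section 4]{M}. To our knowledge, the proof by an exchange of two signs is new.

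\smallskip

Section \ref{sec:perm} contains the proof, written in terms of permutations; it relies on no outside results. Section \ref{sec:particles} returns to particles on $\Z$.

\section{Color-position symmetry: sorting of permutations}
\label{sec:perm}

\subsection{Preliminaries}

We keep the conventions of \cite{BB}. A permutation $\sigma\in S_N$ is viewed as the configuration in which color $i$ occupies position $\sigma(i)$, so the identity $e$ is the packed configuration. Fix $q\in\C$. For a transposition $t=(A,A+1)$ and $x\in\C$, the linear operator $w_{t,x}$ on $\C[S_N]$ is given by
\begin{equation}
\label{eq:w}
w_{t,x}\,\sigma=
\begin{cases}
(1-x)\,\sigma+x\,t\sigma, & \text{if } \sigma^{-1}(A)<\sigma^{-1}(A+1),\\
(1-qx)\,\sigma+qx\,t\sigma, & \text{if } \sigma^{-1}(A)>\sigma^{-1}(A+1).
\end{cases}
\end{equation}

Let $P_t^+$ and $P_t^-$ be the maps $S_N\to S_N$ that sort the colors in \emph{positions} $A,A+1$ into increasing and decreasing order, respectively, and let $J\sigma=\sigma^{-1}$. We extend all three maps linearly. The pair $(P_t^+\sigma,P_t^-\sigma)$ equals $(\sigma,t\sigma)$ in the first line of \eqref{eq:w} and $(t\sigma,\sigma)$ in the second, so
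\begin{equation}
\label{eq:sort}
w_{t,x}=(1-x-qx)\,\mathrm{Id}+x\,B_t,\qquad\text{where}\quad B_t:=qP_t^++P_t^-.
\end{equation}
Inversion interchanges colors and positions. Hence $C_t^\pm:=JP_t^\pm J$ rearranges the \emph{colors} $A,A+1$ within the two positions that they occupy: $C_t^+$ puts $A$ to the left of $A+1$, and $C_t^-$ puts it to the right.

Given transpositions $t_1,\dots,t_n$ of neighboring integers, we write $P_k^\pm$, $C_k^\pm$, $B_k$ for the maps associated with $t_k$.

\begin{proposition}
\label{prop:exchange}
For any $n\ge1$ and $t_1,\dots,t_n$, there is an involution $\eps\mapsto\delta$ of $\{+,-\}^n$ that preserves the number of pluses and satisfies
\begin{equation}
\label{eq:exchange}
P_n^{\eps_n}\cdots P_2^{\eps_2}P_1^{\eps_1}\,e=C_1^{\delta_1}\,P_n^{\delta_n}\cdots P_2^{\delta_2}\,e.
\end{equation}
\end{proposition}

\begin{proof}
Let $t_1=(A,A+1)$, and call the particles of colors $A$ and $A+1$ the \emph{twins}. A configuration is determined by its \emph{shadow}, obtained by repainting both twins with the color $A+\frac12$, and its \emph{orientation}, which is $+$ if $A$ stands to the left of $A+1$ and $-$ otherwise. Repainting is a weakly increasing map of colors, so it commutes with the sorting of two positions. Thus shadows evolve on their own under the steps $P_k^\pm$.

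Call a step a \emph{meeting} if the two positions it sorts hold the two twins; this can be read off the shadow. A meeting keeps the shadow and sets the orientation to its own sign, and so does $C_1^\pm$. Any other step keeps the orientation, since it cannot move one twin past the other.

On the left-hand side of \eqref{eq:exchange}, step $1$ is a meeting. Let step $m\ge1$ be the last meeting, and define $\delta$ by \emph{exchanging the entries $\eps_1$ and $\eps_m$}. The signs used at meetings do not influence shadows, so $\eps$ and $\delta$ produce the same sequence of shadows. In particular, they have the same $m$, and $\eps\mapsto\delta$ is an involution. Dropping step $1$ and appending $C_1^{\delta_1}$ does not change the final shadow either. Hence the two sides of \eqref{eq:exchange} have the same shadow. Their orientations are $\eps_m$ and $\delta_1$, which are equal.
\end{proof}

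\begin{example}
Take $t_1=t_3=(1,2)$, $t_2=t_4=(2,3)$, and $\eps=(-,-,-,+)$. The twins $1,2$ meet at steps $1$ and $4$, so $\delta=(+,-,-,-)$. With colors listed from left to right, the two sides of \eqref{eq:exchange} are
\begin{gather*}
123\xrightarrow{P_1^-}213\xrightarrow{P_2^-}231\xrightarrow{P_3^-}321\xrightarrow{P_4^+}312,\\
123\xrightarrow{P_2^-}132\xrightarrow{P_3^-}312\xrightarrow{P_4^-}321\xrightarrow{C_1^+}312.
\end{gather*}
\end{example}

\subsection{Symmetry theorem}

Let $f_n(e\to\pi)$ and $\tilde f_n(e\to\pi)$ denote the coefficients of $\pi\in S_N$ in $w_{t_n,x_n}\cdots w_{t_1,x_1}e$ and in $w_{t_1,x_1}\cdots w_{t_n,x_n}e$, respectively.

\begin{theorem}[{\cite[Theorem 2.2]{BB}}]
\label{th:main}
For all $q,x_1,\dots,x_n\in\C$, all transpositions $t_1,\dots,t_n$ of neighboring integers, and all $\pi\in S_N$,
\[
f_n(e\to\pi)=\tilde f_n(e\to\pi^{-1}).
\]
\end{theorem}

\begin{proof}
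Apply Proposition \ref{prop:exchange} to $t_1,\dots,t_n$, then to $t_2,\dots,t_n$ and the last $n-1$ of the new signs, and so on. This gives a bijection $\eps\mapsto\delta$ of $\{+,-\}^n$ that preserves the number of pluses and satisfies
\begin{equation}
\label{eq:pathwise}
P_n^{\eps_n}\cdots P_1^{\eps_1}\,e=C_1^{\delta_1}\cdots C_n^{\delta_n}\,e=J\,P_1^{\delta_1}\cdots P_n^{\delta_n}\,e,
\end{equation}
where the last equality uses $J^2=\mathrm{Id}$ and $Je=e$. Summing over $\eps$ with a factor $q$ for each plus, we get
\[
B_n\cdots B_1\,e=J\,B_1\cdots B_n\,e.
\]
The same holds for every subsequence of $t_1,\dots,t_n$, including the empty one. Expanding each factor $w_{t_k,x_k}$ by \eqref{eq:sort}, we conclude term by term that
\[
w_{t_n,x_n}\cdots w_{t_1,x_1}\,e=J\,w_{t_1,x_1}\cdots w_{t_n,x_n}\,e.
\]
It remains to compare the coefficients of $\pi$.
\end{proof}

\section{Colored particles on $\Z$}
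\label{sec:particles}

\begin{proof}[Proof of the Symmetry Theorem]
The swaps involve only a finite interval of sites, which we may shift to $\{1,\dots,N\}$. Then \eqref{eq:w} lists the transition probabilities of $\pi_{c\to p}$ under $W_{t,x}$. Hence $\pi_{p\to c}=\pi$ with probability $f_n(e\to\pi^{-1})$ in the first experiment, and $\pi_{c\to p}=\pi$ with probability $\tilde f_n(e\to\pi)$ in the second. These are equal by Theorem \ref{th:main}.
\end{proof}

The proof also gives an explicit coupling in continuous time. Consider the colored ASEP in which $W_{(z,z+1),1}$ is applied at rate $r(z,u)$ at time $u$, where $r$ is bounded and piecewise continuous in $u$. By \eqref{eq:sort}, this process can be driven by Poisson clocks of rates $(1+q)r(z,u)$: each ring carries an independent sign, equal to $+$ with probability $q/(1+q)$, and triggers the corresponding sorting.

\begin{corollary}
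Fix $\tau>0$, and start this process from the packed configuration. By reflecting its rings in the time interval $[0,\tau]$ and rearranging their signs, one obtains a colored ASEP with rates $r(z,\tau-u)$, also started from the packed configuration, such that the two permutations at time $\tau$ are almost surely inverse to each other.
\end{corollary}

\begin{proof}
Since $r$ is bounded, the bonds that do not ring during $[0,\tau]$ almost surely cut $\Z$ into finite intervals, each having finitely many rings at distinct times. In each interval, replace the signs $\eps$ by the signs $\delta$ from \eqref{eq:pathwise}, and then reflect time. The bijection preserves the number of pluses, so, given the rings, the new signs are again independent with the same law. The new clocks and signs thus drive an ASEP with rates $r(z,\tau-u)$, and \eqref{eq:pathwise} gives the claim in each interval.
\end{proof}

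\end{document}
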